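\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\F{\mathcal{F}}
\DeclareMathOperator{\hgt}{ht}

\title{A short proof of an odd component condition for $\{P_{2},P_{2k+1}\}$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Egawa, Furuya and Ozeki proved that, for $k\geq 3$, a graph $G$ has a $\{P_{2},P_{2k+1}\}$-factor whenever the deletion of any vertex set $X$ leaves at most $\frac{5}{6k^{2}}|X|$ odd components of order less than $2k$.
We give a short proof from first principles, based on a single depth-first alternating tree.
The proof improves the coefficient to $\frac{1}{2k-1}$ and needs the hypothesis only for isolated vertices.
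We also obtain their accompanying non-existence result from a simpler construction, which lowers its limiting coefficient from $\frac{4}{9}$ to $\frac{2}{5}$.
\end{abstract}

\section{Introduction}\label{sec1}

All graphs are finite and simple.
We write $N_{G}(x)$ for the set of neighbors of a vertex $x$ in a graph $G$, and $c_{j}(G)$ for the number of components of $G$ with exactly $j$ vertices.
Thus $c_{1}(G)$ counts isolated vertices.
The symbols $P_{n}$, $C_{n}$ and $K_{n}$ stand for the path, the cycle and the complete graph on $n$ vertices.
The join of $G$ and $H$ is written $G+H$, and $nH$ consists of $n$ disjoint copies of $H$.

Given a family $\F$ of connected graphs, an {\it $\F$-packing} of $G$ is a subgraph all of whose components are copies of members of $\F$.
A spanning $\F$-packing is an {\it $\F$-factor}.

Egawa and Furuya~\cite{EF1,EF2} showed for $k\in \{2,3,4\}$ that a $\{P_{2},P_{2k+1}\}$-factor can be forced by bounding the number of small odd components of $G-X$ in terms of $|X|$.
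Together with Ozeki, they later obtained a condition of this kind for all larger $k$, as well as a limit on how far it can be relaxed.

\begin{Thm}[Egawa, Furuya and Ozeki~{\cite[Theorem~1.1]{EFO}}]
\label{ThmA}
For an integer $k\geq 3$, every graph $G$ with $\sum _{0\leq j\leq k-1}c_{2j+1}(G-X)\leq \frac{5}{6k^{2}}|X|$ for all $X\subseteq V(G)$ has a $\{P_{2},P_{2k+1}\}$-factor.
\end{Thm}

\begin{Thm}[Egawa, Furuya and Ozeki~{\cite[Theorem~1.2]{EFO}}]
\label{ThmB}
For an integer $k\geq 29$, infinitely many graphs $G$ satisfy $\sum _{0\leq j\leq k-1}c_{2j+1}(G-X)\leq \frac{32k+141}{72k-78}|X|$ for all $X\subseteq V(G)$ and yet have no $\{P_{2},P_{2k+1}\}$-factor.
\end{Thm}

The only earlier proof of Theorem~\ref{ThmA} known to us is the original one.
It first reduces the problem to hypomatchable (factor-critical) graphs, through a Gallai--Edmonds type decomposition and Hall's theorem.
It then finds a large independent set by analyzing a lexicographically maximal odd ear decomposition, which exists by a theorem of Lov\'{a}sz.

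None of these tools is needed if one looks for long odd cycles instead of long odd paths.
Put
$$
\F_{k}=\{P_{2}\}\cup \{C_{2j+1}:j\geq k\}.
$$
For $j\geq k$, the cycle $C_{2j+1}$ is spanned by one $P_{2k+1}$ and $j-k$ further disjoint edges, so every $\F_{k}$-factor contains a $\{P_{2},P_{2k+1}\}$-factor.
Our main result is as follows.

\begin{thm}
\label{thm1}
For an integer $k\geq 1$, every graph $G$ with $c_{1}(G-X)\leq \frac{1}{2k-1}|X|$ for all $X\subseteq V(G)$ has an $\F_{k}$-factor, and hence a $\{P_{2},P_{2k+1}\}$-factor.
\end{thm}

This contains Theorem~\ref{ThmA}, because $c_{1}(G-X)$ is one of the terms of the sum there and $\frac{5}{6k^{2}}<\frac{1}{k^{2}}\leq \frac{1}{2k-1}$.

The advantage of an odd cycle is that it has a perfect matching after the deletion of {\it any} vertex.
For this reason, an alternating tree grown from a vertex missed by a maximum $\F_{k}$-packing never reaches a cycle of the packing.
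If the tree is grown depth-first, then its vertices at even distance from the root split into $k$ independent sets, and the largest of these violates the hypothesis.

The ingredients have a history.
The case $k=1$ of Theorem~\ref{thm1} is the sufficiency part of Tutte's theorem on perfect $2$-matchings~\cite{Tut}.
Cornu\'{e}jols and Pulleyblank~\cite{CP1,CP2} studied $\F_{k}$-factors, as perfect $2$-matchings without short cycles.
From their characterization for $k=2$, Guan, Ma and Shi~\cite{GMS} deduced that graphs of order at least $5$ and isolated toughness at least $3$ have $\F_{2}$-factors, which is essentially the case $k=2$ of Theorem~\ref{thm1}.
Alternating trees and the exchanges in Claim~\ref{cl1} are standard in matching theory (see \cite{CP1,E}).
Coloring a depth-first search tree by depth modulo $k$ is a known device in graph coloring (see Tuza~\cite{Tuz}).
Our proof combines these two techniques, and does not rely on any of the cited results.

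We also give an elementary strengthening of Theorem~\ref{ThmB}.

\begin{thm}
\label{thm2}
Let $l\geq 3$ be an odd integer and $k\geq \frac{7l+9}{2}$ an integer.
Then infinitely many connected graphs $G$ satisfy $\sum _{0\leq j\leq k-1}c_{2j+1}(G-X)\leq \frac{2l+4}{5l+6}|X|$ for all $X\subseteq V(G)$ and yet have no $\{P_{2},P_{2k+1}\}$-factor.
\end{thm}

The choice $l=7$ covers all $k\geq 29$ and gives Theorem~\ref{ThmB}, since $\frac{18}{41}<\frac{4}{9}<\frac{32k+141}{72k-78}$.
Egawa and Furuya~\cite{EF1} had conjectured that Theorem~\ref{ThmA} holds with the coefficient $\frac{4k+6}{8k+3}$, and this was disproved for $k\geq 36$ in \cite{EFO}.
The choice $l=3$ disproves it for all $k\geq 15$, since $\frac{10}{21}<\frac{1}{2}<\frac{4k+6}{8k+3}$.

Sections~\ref{sec2} and \ref{sec3} contain the proofs of Theorems~\ref{thm1} and \ref{thm2}, and are independent of each other.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

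Let $F$ be an $\F_{k}$-packing of $G$ with the largest number of vertices, and suppose for a contradiction that $F$ misses a vertex $r$.
Let $M$ be the matching formed by the $P_{2}$-components of $F$.
Call a path $x_{0}y_{1}x_{1}\cdots y_{s}x_{s}$ of $G$, where $s\geq 0$, {\it alternating} if $x_{0}=r$ and $y_{i}x_{i}\in M$ for $1\leq i\leq s$.

\begin{claim}
\label{cl1}
Every alternating path $x_{0}y_{1}x_{1}\cdots y_{s}x_{s}$ has the following properties:
\begin{enumerate}
\item[{\upshape(i)}]
$N_{G}(x_{s})\subseteq V(M)\cup \{r\}$; and
\item[{\upshape(ii)}]
if $0\leq t<s$ and $x_{t}x_{s}\in E(G)$, then $s-t\leq k-1$.
\end{enumerate}
\end{claim}
\begin{proof}
For $0\leq t\leq s$, replacing the components $y_{1}x_{1},\ldots ,y_{t}x_{t}$ of $F$ by $x_{0}y_{1},\ldots ,x_{t-1}y_{t}$ gives an $\F_{k}$-packing $F_{t}$ with vertex set $(V(F)\cup \{r\})-\{x_{t}\}$.

If (i) fails, then some neighbor $y$ of $x_{s}$ lies either outside $V(F)\cup \{r\}$ or on an odd cycle $C$ of $F$.
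In the first case, add the edge $x_{s}y$ to $F_{s}$.
In the second, replace $C$ in $F_{s}$ by the edge $x_{s}y$ and a perfect matching of $C-y$.
If (ii) fails, replace the components $y_{t+1}x_{t+1},\ldots ,y_{s}x_{s}$ of $F_{t}$ by the cycle $x_{t}y_{t+1}x_{t+1}\cdots y_{s}x_{s}x_{t}$, whose order is $2(s-t)+1\geq 2k+1$.
Each case produces an $\F_{k}$-packing covering $V(F)\cup \{r\}$, contrary to the choice of $F$.
\end{proof}

We now take a depth-first alternating tree.
Consider a tree $T$ in $G$ together with a set $A$ such that $r\in A\subseteq V(T)$.
For $x\in A$, let $R(x)$ be the path of $T$ from $r$ to $x$, and call $x$ {\it active} if $N_{G}(x)\not\subseteq V(T)$.
We require that
\begin{enumerate}
\item[{\bf (T1)}]
$R(x)$ is alternating for every $x\in A$;
\item[{\bf (T2)}]
$V(T)-\{r\}$ is the set of endvertices of $|A|-1$ edges of $M$;
\item[{\bf (T3)}]
for some $w\in A$, all active vertices lie on $R(w)$; and
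\item[{\bf (T4)}]
if $x,x'\in A$ and $xx'\in E(G)$, then $x$ lies on $R(x')$ or $x'$ lies on $R(x)$.
\end{enumerate}
These conditions hold when $V(T)=A=\{r\}$.
Among the pairs $(T,A)$ satisfying them, fix one with $|A|$ maximum.

\begin{claim}
\label{cl2}
No vertex of $A$ is active.
\end{claim}
\begin{proof}
Otherwise, let $x$ be the last active vertex on the path $R(w)$ in (T3), so that all active vertices lie on $R(x)$.
Take $y\in N_{G}(x)-V(T)$.
Claim~\ref{cl1}(i) gives an edge $yz\in M$, and $z\notin V(T)$ by (T2).
Add the path $xyz$ to $T$ and the vertex $z$ to $A$.
This preserves (T1) and (T2), and $R(z)$ contains every vertex that was active before the extension.
Hence (T3) holds with $w=z$, because inactive vertices remain inactive, and (T4) holds, because every neighbor of $z$ in $A$ was active.
This contradicts the maximality of $|A|$.
\end{proof}

For $x\in A$, let $\hgt (x)$ be half the length of $R(x)$.
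By (T1), (T4) and Claim~\ref{cl1}(ii), adjacent vertices $x,x'\in A$ satisfy $1\leq |\hgt (x)-\hgt (x')|\leq k-1$.
So the residues of $\hgt $ modulo $k$ divide $A$ into $k$ independent sets of $G$.
Let $I$ be the largest of them, so that $|A|\leq k|I|$, and put $X=V(T)-I$.
By Claim~\ref{cl2}, every vertex of $I$ is isolated in $G-X$.
Since $|V(T)|=2|A|-1$ by (T2), we get
$$
|X|=2|A|-1-|I|<(2k-1)|I|\leq (2k-1)\,c_{1}(G-X).
$$
This contradicts the hypothesis, and proves Theorem~\ref{thm1}.
\qed

\begin{remark}
For $\F_{k}$-factors, the coefficient $\frac{1}{2k-1}$ cannot be increased.
Take $G=K_{n}+(n+1)K_{2k-1}$ with $n\geq 1$; for $k=2$, this example appears in \cite{GMS}.
In an $\F_{k}$-factor, each of the $n+1$ copies of $K_{2k-1}$ would meet a component that also meets $K_{n}$.
This is impossible, since an edge or a cycle with $s\geq 1$ vertices in $K_{n}$ meets at most $s$ copies.
On the other hand, if $c=c_{1}(G-X)\geq 1$, then $c\leq n+1$ and $|X|\geq n+(2k-2)c\geq \left(2k-1-\frac{1}{n+1}\right)c$.
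We do not claim that $\frac{1}{2k-1}$ is the best coefficient in Theorem~\ref{ThmA}.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

As in \cite{EFO}, we join a complete graph to many copies of a graph $Q$ that has no $\{P_{2},P_{2k+1}\}$-factor.
There, $Q$ is derived from the non-traceable graphs of Bauer, Broersma and Veldman~\cite{BBV}.
We use instead a variant of Chv\'{a}tal's non-Hamiltonian split graphs~\cite{C}, in which the independent vertices are replaced by cliques of even order.

Put $m=2l+4$ and $\varepsilon =\frac{2l+4}{5l+6}=\frac{m}{2m+l-2}$, and note that $\varepsilon >\frac{2}{5}$.
Abbreviate $\sum _{0\leq j\leq k-1}c_{2j+1}(H)$ to $\sigma (H)$.
The integer $2k+3-l-m$ is even and at least $2m$.
We can therefore partition a set of $2k+3$ vertices into a set $L$ of size $l$, a set $U=\{u_{1},\ldots ,u_{m}\}$, and non-empty sets $W_{1},\ldots ,W_{m}$ of even size.
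Let $Q$ be the union of the complete graphs on $L\cup U$ and on $L\cup \{u_{i}\}\cup W_{i}~(1\leq i\leq m)$.

\begin{lem}
\label{lem1}
The graph $Q$ has no $\{P_{2},P_{2k+1}\}$-factor.
\end{lem}
\begin{proof}
In $Q-L$, every edge leaving $W_{i}$ is incident with $u_{i}$, so a path of $Q-L$ that meets $W_{i}$ has an endvertex in $W_{i}$.
For any path $P$ of $Q$, the graph $P-L$ consists of at most $l+1$ paths, and hence meets at most $2(l+1)=m-2$ of the sets $W_{i}$.
Thus $P$ misses at least four vertices, and $|V(P)|\leq 2k-1$.
So $Q$ contains no $P_{2k+1}$, and the lemma follows because $Q$ has odd order.
\end{proof}

\begin{lem}
\label{lem2}
Every $X\subseteq V(Q)$ satisfies $\sigma (Q-X)\leq \varepsilon |X|$.
\end{lem}
\begin{proof}
Let $c=\sigma (Q-X)$, and assume $c\geq 1$.
If $L\not\subseteq X$, then $Q-X$ is connected, so $c=1$ and $Q-X$ has at most $2k-1$ vertices.
Hence $\varepsilon |X|\geq 4\varepsilon >c$.

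Now let $L\subseteq X$.
The $m$ cliques $\{u_{i}\}\cup W_{i}$ cover $Q-L$, so $c\leq m$.
At most one component of $Q-X$ meets the clique $U$.
An odd component avoiding $U$ has vertex set $W_{i}-X$ for some $i$, and then $X$ contains $u_{i}$ and, as $|W_{i}|$ is even, a vertex of $W_{i}$.
Therefore
\[
|X|\geq l+2(c-1)\geq 2c+(l-2)\frac{c}{m}=\frac{c}{\varepsilon }.\qedhere
\]
\end{proof}

For $n\geq 3$, let $G_{n}=K_{1}+nQ$, and let $v$ be the vertex of $K_{1}$.
In a $\{P_{2},P_{2k+1}\}$-factor of $G_{n}$, the vertex $v$ would have degree at most $2$.
Some copy of $Q$ would then have such a factor of its own, contrary to Lemma~\ref{lem1}.

Finally, let $X\subseteq V(G_{n})$.
If $v\in X$, summing Lemma~\ref{lem2} over the copies of $Q$ gives $\sigma (G_{n}-X)\leq \varepsilon |X|$.
If $v\notin X$, then $G_{n}-X$ is connected, so either $\sigma (G_{n}-X)=0$, or $\sigma (G_{n}-X)=1$ and $|X|\geq 4$; the same inequality follows.
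Thus the graphs $G_{n}~(n\geq 3)$ prove Theorem~\ref{thm2}.
\qed

\end{document}
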